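\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sv}{\mathsf v}
\newcommand{\sh}{\mathsf h}
\newcommand{\LC}{\mathbb{CF}}
\newcommand{\LH}{\mathbb{HF}}
\newcommand{\HF}{\mathbf{HF}^-}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\partial}
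\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\gr}{gr}

\title{Lattice homology for plumbings with positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend lattice homology to tree plumbings of disk bundles over oriented surfaces of any genus, and prove that it computes Heegaard Floer homology, with its relative grading, in every $\Spin^c$ structure. For plumbings of spheres, we also prove Zemke's conjectural formula for the $\Lambda^*(H_1/\Tors)$ action in every torsion $\Spin^c$ structure, and in all $\Spin^c$ structures when $b_1\le 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed oriented 3-manifold and let $\s\in\Spin^c(Y)$. We write $\HF(Y,\s)$ for the Heegaard Floer homology of Ozsv\'ath and Szab\'o over $\F[[U]]$, where $\F=\Z/2$. It has a relative $\Z/d(\s)$-grading, where $d(\s)$ is the divisibility of $c_1(\s)$, and an action of $\Lambda^*(H_1(Y)/\Tors)$.

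In this paper, a \emph{plumbing tree} $G$ is a tree whose vertices $v\in V$ carry an Euler number $m_v\in \Z$ and a genus $g_v\ge0$. We write $X(G)$ for the plumbed 4-manifold, $Q$ for its intersection form, and $Y(G)$ for its boundary.

Building on \cite{OSPlumbed}, N\'emethi \cite{NemAR,NemLattice} introduced the combinatorial \emph{lattice homology} $\LH(G)$, which Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} extended to all trees of spheres. Zemke \cite[Theorem~1.1]{Zem} proved that $\LH(G)\cong\HF(Y(G))$ as $\F[[U]]$-modules when every $g_v$ is zero. His isomorphism is relatively graded when $b_1(Y(G))=0$.

In Section~\ref{sec:lattice} we define a lattice complex for arbitrary genera, by decorating characteristic vectors with monomials in the exterior algebras of the base surfaces. Our main result removes both of the above restrictions.

\begin{thm}\label{thm:main}
For every plumbing tree $G$ and every $\s\in\Spin^c(Y(G))$, there is an isomorphism of relatively $\Z/d(\s)$-graded $\F[[U]]$-modules
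\[
\LH(G,\s)\cong\HF(Y(G),\s).
\]
\end{thm}

This answers the higher genus part of \cite[Question~1.7]{Zem}, and supplies the graded statement left open in \cite[Section~6.4]{Zem}.

When $Q$ is nondegenerate, the answer can be written in N\'emethi's language. Given $\chi\colon\Z^V\to\Z$, let $\chi(\square)$ be the maximum of $\chi$ on the vertices of a unit cube $\square$. Let $\LH(\chi)$ be the homology of $\prod_\square \F[[U]]\cdot\square$, where $\square$ has degree $\dim\square-2\chi(\square)$ and $\d\square=\sum U^{\chi(\square)-\chi(\square')}\square'$, summed over the facets $\square'$ of $\square$.

\begin{cor}\label{cor:nondeg}
Suppose that $Q$ is nondegenerate and that $\s$ is represented by the characteristic vector $K$. For $k\in\Z^V$, set
\[
\chi_k(x)=-\frac{K(x)+x\cdot x}{2}+\sum_{v:\ x_v\text{ odd}}k_v,
\qquad n_k=\prod_v\binom{2g_v}{g_v+k_v}.
\]
Then $\HF(Y(G),\s)\cong\bigoplus_k\LH(\chi_k)^{\oplus n_k}$ as relatively graded modules, where the summands indexed by $k$ are shifted up by $\sum_vk_v$.
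\end{cor}

In particular, this applies to the link of any normal surface singularity whose good resolution graph is a tree.

\subsection{The homology action}

Let $\mu_v\in H_1(Y(G))$ be the circle fiber at $v$. For a tree of spheres, these classes generate $H_1(Y(G))$. Zemke defined corresponding endomorphisms $\mathfrak A_v$ of the lattice complex, and conjectured that they compute the homology action \cite[Conjecture~1.2]{Zem}. His definition makes sense in any genus.

\begin{thm}\label{thm:action}
Suppose that one of the following holds:
\begin{enumerate}
\item $c_1(\s)$ is torsion;
\item $\ker Q$ has rank at most $4$;
\item the vertices of $G$ of valence at least $3$ lie on a single path.
\end{enumerate}
Then there is an $\F[[U]]$-linear isomorphism $\LH(G,\s)\cong\HF(Y(G),\s)$ which takes each $\mathfrak A_v$ to the action of $\mu_v$. In case (1) it is relatively graded.
\end{thm}

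Thus Zemke's conjecture holds for every tree of spheres in torsion $\Spin^c$ structures, and it holds in full when $b_1\le4$. Theorem~\ref{thm:criterion} gives a more general criterion.

\subsection{Earlier work and outline of the proof}

For Seifert fibered spaces with nonzero Euler number, the formula of Corollary~\ref{cor:nondeg} is due to Ozsv\'ath and Szab\'o \cite[Section~10]{OSRational}. The manifolds $\Sigma_g\times S^1$ are treated in \cite{OSKnots,JM}, and Hanselman \cite{Han} gave an algorithm for the hat version of the Floer homology of graph manifolds. Zemke's theorem has since been extended to plumbed links \cite{BLZ} and applied to $d$-invariants \cite{Khan}, in both cases for rational homology spheres.

Like \cite{Zem}, we use the link surgery formula of Manolescu and Ozsv\'ath \cite{MO} and Zemke's bordered description of it \cite{ZemBordered,ZemGeneral}. The complex is assembled one vertex at a time. Genus enters through a four-generator module for the Borromean knot.

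The difficulty is a correction term $1+\Phi A_1$ in the connected sum formula. For homologically essential knots, Zemke removes it using the classification of complexes over a PID, which does not keep track of gradings or of the homology action. We add two arguments. For Theorem~\ref{thm:main}, a semicontinuity lemma shows that an ungraded isomorphism and a graded spectral sequence together force a graded isomorphism. For Theorem~\ref{thm:action}, we use the lattice weights to divide $A_1$ by $U$, up to homotopy. This produces explicit automorphisms which cancel the correction term. They are modeled on Sarkar's map $1+\Phi\Psi$ \cite{Sarkar}.

\subsection{Remaining questions}

We do not prove Zemke's conjecture in full. What remains are the non-torsion $\Spin^c$ structures not covered by Theorem~\ref{thm:criterion}, all of which have $b_1\ge5$. We also do not treat graphs with cycles, or the action of curves on the base surfaces.

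\section{Background}

\subsection{The lattice complex}\label{sec:lattice}

Orient the base surfaces so that $v\cdot v'=-1$ for adjacent vertices, and write $v^*=Q(v,\cdot)$. Let $\Char(G)$ be the set of $K\in(\Z^V)^*$ with $K(v)\equiv m_v\pmod 2$. Its quotient by the vectors $2v^*$ is the set of $\Spin^c$ structures on $Y(G)$ which extend over $X(G)$. For any other $\s$, the class $c_1(\s)$ is nonzero on a vertical torus, so $\HF(Y(G),\s)=0$ by the adjunction inequality \cite{OSProperties}. We put $\LH(G,\s)=0$ for these and disregard them from now on.

Let $\Omega=\{\xi_-,\xi_0,\xi_0',\xi_+\}$, with degrees $|\xi_\pm|=\pm1$ and $|\xi_0|=|\xi_0'|=0$. Let $\star$ exchange $\xi_\pm$ and fix the other two elements. On $\Omega^g$, degrees add and $\star$ acts in every coordinate. We regard $\Omega^g$ as the monomial basis of $\Lambda^*H_1(\Sigma_g;\F)$. It has $\binom{2g}{g+k}$ elements of degree $k$.

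A \emph{lattice point} is a pair $p=(K,\xi)\in\Char(G)\times\prod_v\Omega^{g_v}$. Define
\[
t_vp=(K+2v^*,\star_v\xi),\qquad s_v(p)=\frac{K(v)+m_v}{2}-|\xi_v|,
\]
where $\star_v$ acts on the component $\xi_v$. The $t_v$ commute, and $s_v(t_{v'}p)=s_v(p)+v\cdot v'$ for $v\ne v'$. For $E\subseteq V$, put
\[
w(p,E)=\min_{I\subseteq E}\Big(\sum_{v\in I}s_v(p)+\sum_{\{v,v'\}\subseteq I,\ v\neq v'}v\cdot v'\Big).
\]
If $v\in E$, then
\begin{equation}\label{eq:min}
w(p,E)=\min\{w(p,E-v),\ s_v(p)+w(t_vp,E-v)\}.
\end{equation}
On symbols $\la p,E\ra$, consider the Koszul differential
\begin{equation}\label{eq:d}
\d\la p,E\ra=\sum_{v\in E}\big(\la p,E-v\ra+U^{s_v(p)}\la t_vp,E-v\ra\big).
\end{equation}
By \eqref{eq:min}, it involves only nonnegative powers of $U$ in the basis
\[
[p,E]=U^{-w(p,E)}\la p,E\ra.
\]

\begin{define}
The \emph{lattice complex} is $\LC(G,\s)=\prod\F[[U]]\cdot[p,E]$, where $p=(K,\xi)$ ranges over the lattice points with $K$ representing $\s$, and $E\subseteq V$. Its homology is $\LH(G,\s)$. Its grading is
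\[
\gr[p,E]=|E|+2w(p,E)+\sum_v|\xi_v|+\omega(K)\in\Z/d(\s),
\]
where $\gr U=-2$ and $\omega(K+2v^*)=\omega(K)+K(v)+m_v$. The map $\mathfrak A_v$ sends $\la p,E\ra$ to $U^{s_v(p)}\la t_vp,E-v\ra$ if $v\in E$, and to $0$ otherwise.
\end{define}

The function $\omega$ exists because $d(\s)$ generates $K(\ker Q)$. When all genera vanish, this is the complex of \cite{OSS}. The operator in \cite{Zem} uses the other $v$-term of \eqref{eq:d}. The two are homotopic via the projection onto generators with $v\in E$.

\begin{example}
For $\Sigma_g\times S^1$ and $K=0$, each orbit of $\star$ on $\Omega^g$ contributes rank two. The total rank is $4^g+2^g$, in agreement with \cite{JM}.
\end{example}

To record the operators $\mathfrak A_v$, we use the ground ring
\[
R=\F[\epsilon_v:v\in V]/(\epsilon_v\epsilon_{v'}:v,v'\in V),\qquad r_v=1+\epsilon_v.
\]
Let $\LC(G,\s;R)$ have differential $\d+\sum\epsilon_v\mathfrak A_v$. Equivalently, the second term of \eqref{eq:d} is multiplied by $r_v$. Everything below may be specialized to $R=\F$ and $r_v=1$.

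\subsection{The link surgery formula}

Take an $m_v$-framed unknot $K_v$ for each vertex, with a negative Hopf clasp for each edge. Sum $K_v$ with $g_v$ copies of the Borromean rings, and give their other components framing $0$. We call the latter components \emph{auxiliary}. Surgery on this link gives $Y(G)$.

The surgery complex depends on an arc for each component, which we always take to be of one of two \emph{types}, alpha-parallel or beta-parallel \cite[Section~2.5]{Zem}. Let $\cC(G)$ be the complex with all arcs alpha-parallel. Let $F^{-K_v}$ be the sum of its structure maps indexed by oriented sublinks containing $-K_v$.

\begin{thm}[\cite{MO}; {\cite[Sections~10--11]{ZemGeneral}}]\label{thm:MO}
The complex $\cC(G)$ splits over $\Spin^c$ structures according to the Alexander multi-grading modulo the framed longitudes, and $H_*\cC(G,\s)\cong\HF(Y(G),\s)$ as relatively $\Z/d(\s)$-graded modules. There is also a module isomorphism, relatively graded for torsion $\s$, which takes each $F^{-K_v}$ to the action of $\mu_v$.
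\end{thm}

The Alexander multi-grading $(a_v)$ corresponds to the characteristic vector with $K(v)=2a_v-\sum_{v'}v\cdot v'$. The auxiliary Alexander gradings are zero for the $\Spin^c$ structures we consider. Each generator also determines the set $E\subseteq V$ of those $v$ whose cube coordinate is $0$. We call $|E|$ its \emph{cube degree}. For fixed $(K,E)$, the grading on $\cC(G,\s)$ is the Maslov grading $\gr_{\mathbf w}$ up to a constant. We write $\cC(G,\s;R)$ for the complex with differential $\d+\sum\epsilon_vF^{-K_v}$.

\subsection{Modules over the surgery algebra}

Define $\sigma,\tau\colon R[\sU,\sV]\to R[U,T^{\pm1}]$ by
\[
\sigma(\sU)=UT^{-1},\quad\sigma(\sV)=T,\qquad \tau(\sU)=T^{-1},\quad\tau(\sV)=UT.
\]
We treat $\sigma$ as an inclusion. A type-$D$ module over Zemke's surgery algebra, or simply a \emph{module}, is a tuple $\cX=(C,B,\sv,\sh)$. Here $C$ and $B$ are based free complexes over $R[\sU,\sV]$ and $R[U,T^{\pm1}]$, and $\sv,\sh\colon C\to B$ are chain maps, semilinear over $\sigma$ and $\tau$ respectively. A \emph{morphism} consists of chain maps $f_0\colon C\to C'$ and $f_1\colon B\to B'$, with semilinear homotopies $f_1\sv\simeq\sv'f_0$ and $f_1\sh\simeq\sh'f_0$.

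Completions are as in \cite[Section~3]{Zem}: infinite sums of generators are allowed, and all maps are continuous. A matrix with polynomial entries is continuous if, for each target generator and each $k$, all but finitely many of the entries landing on that generator are divisible by $U^k$.

\emph{Filling} a component $K_u$ replaces its module by the completed cone of $\sv+r_u\sh$. For auxiliary components we use $\sv+\sh$. The \emph{module of} a link component is obtained by filling all the other components, and filling the last one gives the surgery complex.

A morphism is \emph{filtered} if none of its maps raises the cube degree coming from the filled $K_v$. Its \emph{leading term} is the part of $(f_0,f_1)$ which preserves this degree. We call a filtered morphism \emph{admissible} if:
\begin{enumerate}
\item its leading term is a homotopy equivalence of associated graded complexes, and preserves $E$, the Alexander multi-grading and the relative grading $\gr_{\mathbf w}$;
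\item it respects the Alexander multi-grading modulo the longitudes of the filled components. (The two homotopies have the degrees of $\sv$ and $\sh$.)
\end{enumerate}
We use the same words for chain maps once every component is filled. An admissible morphism is a homotopy equivalence, since its cone has a finite filtration with contractible graded pieces.

For a derivation $\theta$, write $\theta(\d)$ for the entrywise derivative of a differential. It is a chain map.

\begin{lem}\label{lem:derivative}
Let $f$ be a chain map of based free complexes, semilinear over a ring map $\phi$. If $\theta,\theta'$ are derivations with $\phi\theta=\theta'\phi$, then $f\,\theta(\d)\simeq\theta'(\d')f$.
\end{lem}
\begin{proof}
Apply $\theta'$ to the matrix identity $\d'f=f\phi(\d)$. The homotopy is $\theta'(f)$.
\end{proof}

The \emph{product} and \emph{twisted product} of two modules are
\begin{align*}
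\cX_1\otimes\cX_2&=(C_1\otimes C_2,\ B_1\otimes B_2,\ \sv\otimes\sv,\ \sh\otimes\sh),\\
\cX_1\otimes^{\tw}\cX_2&=(C_1\otimes C_2,\ B_1\otimes B_2,\ \sv\otimes\sv,\ (1+\Phi A_1)(\sh\otimes\sh)),
\end{align*}
where $\Phi=\d_U(\d_{B_1\otimes B_2})$ and $A_1=T\d_T(\d_{B_1})\otimes1$. Both are box tensor products with bimodules \cite[Section~3]{Zem}, so both act on morphisms, with $f_0$ and $f_1$ given by tensor products. Hence they preserve admissibility, as does filling.

We use the following three results of Zemke.

\begin{thm}[{\cite[Section~15.2]{ZemBordered}; \cite[Theorems~3.7, 3.8]{Zem}}]\label{thm:sum}
Suppose that components $J_1,J_2$ of two framed links have arcs of opposite types and modules $\cX_1,\cX_2$. If $J_1\#J_2$ is given the type of $J_1$, then its module is homotopy equivalent to $\cX_1\otimes^{\tw}\cX_2$.
\end{thm}

This equivalence is defined over the surgery algebras of all the other components, so these may be filled, with the weights $r_v$, or left unfilled. By construction it respects the Alexander and Maslov gradings, so it is admissible.

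\begin{prop}[{\cite[Section~16]{ZemBordered}; \cite[Propositions~3.9, 3.10]{Zem}}]\label{prop:Hopf}
The negative Hopf link has Floer complex generated by $\mathbf a,\mathbf b,\mathbf c,\mathbf d$, with
\[
\d\mathbf b=\sU_2\mathbf a+\sU_1\mathbf d,\qquad \d\mathbf c=\sV_1\mathbf a+\sV_2\mathbf d.
\]
For zero framings and arcs of opposite types, the maps $\sv_1,\sv_2$ of its surgery square are the localization maps, and
\[
\sh_1\mathbf a=\sV_1^{-1}\mathbf d,\quad \sh_1\mathbf d=\sU_2\mathbf d,\quad
\sh_2\mathbf a=\sU_1\mathbf a,\quad \sh_2\mathbf d=\sV_2^{-1}\mathbf a.
\]
The span of $\mathbf b$ and $\mathbf c$ is preserved by $\sh_1$ and $\sh_2$, and contains the image of the diagonal map.
\end{prop}

\begin{prop}[{\cite[Propositions~5.1, 5.3]{Zem}}]\label{prop:PID}
Let $R=\F$. If $\cX_1$ and $\cX_2$ are homotopy equivalent to modules of link components, then $\cX_1\otimes^{\tw}\cX_2\simeq\cX_1\otimes\cX_2$ as ungraded modules.
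\end{prop}

\section{Lattice modules}

In this section we build a model for $\cC(G;R)$ with the same generators as the lattice complex.

\subsection{The module of a vertex}

For a vertex $u$, define a module $\cN_u$ with zero differentials as follows. The complex $B$ has basis $\Omega^{g_u}$. The complex $C\subseteq B$ has basis $T^{|\xi|}\xi$, the map $\sv$ is the inclusion, and
\[
\sh(T^{|\xi|}\xi)=T^{|\xi|+m_u}\,{\star\xi}.
\]
The flip map in the next lemma was first computed by Jabuka and Mark \cite{JM}.

\begin{lem}\label{lem:Borromean}
For either type of arc, the module of the $m_u$-framed connected sum of $g_u$ Borromean knots admits an admissible morphism to $\cN_u$.
\end{lem}
\begin{proof}
For $g_u=0$, this is the module of the unknot. Since $A_1=0$ when the differential vanishes, Theorem~\ref{thm:sum} reduces us to $g_u=1$ and $m_u=0$. We may work over $\F$.

By \cite{ZemGeneral}, filling the two auxiliary components gives, up to graded homotopy equivalence, the module built from the knot Floer complex of the Borromean knot in $\#^2S^1\times S^2$. By \cite[Section~9]{OSKnots}, that complex has zero differential and generators indexed by $\Omega$, whose gradings $(\gr_{\mathbf w},\gr_{\mathbf z})$ are $(|\xi|,-|\xi|)$. Thus $C$, $B$ and $\sv$ are as claimed. They do not depend on the arc.

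The map $\sh$ preserves the Alexander grading, takes $\gr_{\mathbf z}$ to $\gr_{\mathbf w}$, and is an isomorphism after inverting $\sU$. Therefore
\[
\sh(T^{-1}\xi_-)=T^{-1}\xi_+,\qquad \sh(T\xi_+)=T(\xi_-+cU\xi_+)
\]
for some $c\in\F$, and $\sh$ acts on $\xi_0,\xi_0'$ by a matrix $N$ over $\F$. Zero surgery gives $T^3$, whose Floer homology has rank $6$ in the torsion $\Spin^c$ structure \cite{OSAbsolute}. So in Alexander grading zero, $\sv+\sh$ is a $4\times4$ matrix of rank one. It is the direct sum of $1+N$ and
\[
\xi_-\mapsto\xi_-+U\xi_+,\qquad U\xi_+\mapsto\xi_-+(1+c)U\xi_+.
\]
Hence $N=1$ and $c=0$.
\end{proof}

\subsection{Passing to a meridian}

We next describe the effect of summing $K_u$ with a Hopf link and filling $K_u$. The description is a form of Zemke's minimal model for the Hopf link \cite{ZemBordered}.

Rename the variable $T$ of $K_u$ as $S$, and keep $T$ for the new component. Let $Z_{11}=R[U,S^{\pm1},T^{\pm1}]$, with
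\[
\sU_1=US^{-1},\quad\sV_1=S,\quad\sU_2=UT^{-1},\quad\sV_2=T.
\]
Let $Z_{00}\subseteq Z_{11}$ be the submodule generated by $S$ and $T$ over these four variables. Let $Z_{10}$ and $Z_{01}$ be its localizations at $\sV_1$ and at $\sV_2$. Each of the four is free over the corresponding ring of the second component, with a basis indexed by $n\in\Z$:
\begin{equation}\label{eq:bases}
Z_{10},Z_{11}:\ S^n;\qquad
Z_{01}:\ U^{\max(0,-n)}S^n;\qquad
Z_{00}:\ \begin{cases}S^n& n\ge1,\\ U^{-n}S^nT& n\le0.\end{cases}
\end{equation}
Define commuting $R[U]$-linear maps
\[
\tau_1(S^iT^j)=U^iS^iT^{j-1},\qquad \tau_2(S^iT^j)=U^jS^{i-1}T^j.
\]
For a module $\cX$ attached to $K_u$, define $\cX^\sharp$ by
\begin{align*}
C^\sharp&=\Cone(\sv\otimes1+r_u\sh\otimes\tau_1\colon C\otimes Z_{00}\to B\otimes Z_{10}),\\
B^\sharp&=\Cone(\sv\otimes1+r_u\sh\otimes\tau_1\colon C\otimes Z_{01}\to B\otimes Z_{11}),
\end{align*}
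with $\sv^\sharp$ the inclusion and $\sh^\sharp=1\otimes\tau_2$. The tensor products are over the rings of $K_u$. A morphism induces maps of these cones, so $\sharp$ preserves admissible morphisms.

\begin{lem}\label{lem:sharp}
Suppose that the differentials of $\cX$ strictly lower the cube degree, and that for either type of arc the module of $K_u$ admits an admissible morphism to $\cX$. Add a zero-framed negative meridian, and fill $K_u$ using an alpha-parallel arc. Then, for either type of arc, the module of the meridian admits an admissible morphism to $\cX^\sharp$.
\end{lem}
\begin{proof}
Give the meridian the desired type, the other Hopf component the opposite type, and the original $K_u$ the type of the meridian. Apply Theorem~\ref{thm:sum}, taking the alpha-parallel summand first.

After $K_u$ is filled, maps need no longer be linear in its variable $U$. On the half of the cube where $K_u$ has coordinate $1$, we have $\Phi=[\d,d/dU]$. So $\Phi A_1(\sh\otimes\sh)$ is null-homotopic via $(d/dU)A_1(\sh\otimes\sh)$. This homotopy is linear over $R$ and over the algebra of the meridian. It gives an admissible isomorphism, with leading term the identity, to the filling of the untwisted product. We then replace the module of $K_u$ by $\cX$.

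Define $\pi$ on the Hopf complex by $\pi\mathbf a=T$, $\pi\mathbf d=S$ and $\pi\mathbf b=\pi\mathbf c=0$. The differential from $\mathbf b,\mathbf c$ to $\mathbf a,\mathbf d$ is injective, since its determinant is $\sU_1\sV_1+\sU_2\sV_2$. Its cokernel is spanned over $R[\sU_2,\sV_2]$ by the elements $\sU_1^i\mathbf a$ and $\sV_1^i\mathbf d$, which $\pi$ maps to the basis \eqref{eq:bases} of $Z_{00}$. Thus $\pi$ is a resolution of a free module, and is a homotopy equivalence over the ring of the second component. The same holds for its three localizations. The homotopies may be chosen homogeneous, and they then satisfy our continuity criterion.

By Proposition~\ref{prop:Hopf}, we have $\pi\sh_i=\tau_i\pi$, and $\pi$ annihilates the diagonal map. Hence $1\otimes\pi$ commutes strictly with all structure maps, and is an admissible morphism to $\cX^\sharp$.
\end{proof}

\subsection{The module of a branch}

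A \emph{branch} at a vertex $v$ is a component $H$ of $G-v$. Its \emph{root} is the vertex $u\in H$ adjacent to $v$. Let $u^\vee$ be the linear form $z\mapsto z_u$. For a lattice point $p=(K,\xi)$ of $H$, put
\[
p^-=(K-2u^\vee,\xi),\qquad e(p,E)=w(p,E)-w(p^-,E).
\]
We define a module $\cL(H)$, which is a version of the knot lattice complex of \cite{OSSKnots,BLZ}. Over $R[U^{\pm1},T^{\pm1}]$, set
\begin{equation}\label{eq:branch}
\begin{split}
\d\la p,E\ra&=\sum_{v\in E}\big(\la p,E-v\ra+r_vU^{s_v(p)}T^{-\delta_{uv}}\la t_vp,E-v\ra\big),\\
\sh\big(T^j\la p,E\ra\big)&=(UT)^j\la p^-,E\ra.
\end{split}
\end{equation}
These maps commute because $s_v(p^-)=s_v(p)-\delta_{uv}$. Let $B$ have basis $[p,E]$. Let $C\subseteq B$ have basis $T^{e(p,E)}[p,E]$, and let $\sv$ be the inclusion. Note that $\sh$ sends this basis element to $T^{e(p,E)}[p^-,E]$.

We call the $2|E|$ terms in the differential of a generator its \emph{arrows}. Apart from a possible factor $r_v$, an arrow of $B$ has coefficient
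\[
U^nT^{-\delta},\qquad n\ge0,\quad\delta\in\{0,1\}.
\]
Up to powers of $T$, both $\sv$ and $\sh$ take generators to generators and arrows to arrows. So the corresponding arrow of $C$ has coefficient
\begin{equation}\label{eq:Carrow}
\sU^n\sV^{n^-},
\end{equation}
where $n^-$ is the exponent of $U$ on the same arrow of $B$ at $(p^-,E)$. In particular, $C$ is a subcomplex.

The next lemma is analogous to the surgery formula of \cite{NC}.

\begin{lem}\label{lem:recursion}
Let $H_1,\dots,H_k$ be the components of $H-u$, and let
\[
\cX=\cN_u\otimes\cL(H_1)\otimes\cdots\otimes\cL(H_k).
\]
Then $\cX^\sharp\cong\cL(H)$. If instead $H=G$ and $u$ is any vertex, then the filling of $\cX$ is $\LC(G;R)$.
\end{lem}
\begin{proof}
Let $p=(K,\xi)$ be a lattice point of $H$, and let $u\notin E$. Write $(p_i,E_i)$ for the restriction to $H_i$. After inverting $U$, the elements
\[
x(p,E)=S^{(K(u)+m_u)/2}\,\xi_u\otimes\bigotimes_i\la p_i,E_i\ra
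\]
form a basis over $R[U^{\pm1}]$ of the complex $B$ of $\cX$. The differential acts on them by the terms of \eqref{eq:branch}, since translation by a neighbor of $u$ lowers $K(u)$ by $2$. Since $(t_up)_i=p_i^-$, we also have
\[
(\sh\otimes\tau_1)x(p,E)=U^{s_u(p)}T^{-1}x(t_up,E),\qquad (1\otimes\tau_2)x(p,E)=x(p^-,E).
\]
Identify the copies of $x(p,E)$ in the source and target of the cone with $\la p,E\cup u\ra$ and $\la p,E\ra$. The maps then agree with \eqref{eq:branch}, and it remains to compare bases.

In the target, the basis is $U^{-w(p,E)}x(p,E)$, because $w(p,E)=\sum_iw(p_i,E_i)$. Also $e(p,E)=0$. In the source, $U^{-w(p,E)}x(p,E)$ is $S^n$ times a basis element of $C$, where
\[
n=s_u(p)-\sum_ie(p_i,E_i).
\]
By \eqref{eq:min}, $w(p,E\cup u)=w(p,E)+\min(0,n)$. Replacing $p$ by $p^-$ lowers $n$ by one. So $e(p,E\cup u)$ is $1$ for $n\le0$ and $0$ for $n\ge1$. These are exactly the powers of $U$ and $T$ in \eqref{eq:bases}. The case $H=G$ is the same computation for $B^\sharp$, with $T=1$.
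\end{proof}

\subsection{A twisted model}

Choose a root of $G$. The \emph{children} of a vertex $u$ are the branches at $u$ which do not contain the root. Order them as $H_1,\dots,H_k$, and let $H$ be their union with $u$. Define recursively
\begin{equation}\label{eq:twisted}
\cL^{\tw}(H)=\Big(\cL^{\tw}(H_k)\otimes^{\tw}\big(\cdots\big(\cL^{\tw}(H_2)\otimes^{\tw}(\cN_u\otimes\cL^{\tw}(H_1))\big)\cdots\big)\Big)^\sharp.
\end{equation}
For $k=0$ this means $\cN_u^\sharp$. At the root, use filling in place of $\sharp$, and call the result $\LC^{\tw}(G;R)$.

\begin{prop}\label{prop:model}
There is an admissible map $\cC(G,\s;R)\to\LC^{\tw}(G,\s;R)$. The target has the same generators as $\LC(G,\s;R)$, and their differentials differ by terms which lower the cube degree by at least $3$.
\end{prop}
\begin{proof}
The first claim follows by induction from the leaves, for both types of arc at once, using Lemma~\ref{lem:Borromean}, Theorem~\ref{thm:sum} and Lemma~\ref{lem:sharp}. Here $\cN_u\otimes^{\tw}\cX=\cN_u\otimes\cX$, since $\cN_u$ has zero differential.

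The second claim follows from Lemma~\ref{lem:recursion}. Each $\Phi A_1$ lowers the cube degree by at least $2$, and the cone in which it appears lowers it once more.
\end{proof}

\section{Removing the twist}

Fix $\s$, represented by $K$. For a branch $H$ with root $u$, the class of $K|_H$ modulo $2u^\vee$ and the vectors $2v^*$, $v\in H$, depends only on $\s$. Let $\cL(H,\s)$ and $\cL^{\tw}(H,\s)$ be the direct factors spanned by lattice points in this class. Admissible morphisms preserve them.

\begin{define}
Let $Q_H$ be the intersection form of $H$. The branch $H$ is \emph{exceptional} for $\s$ if $K$ and $u^\vee$ are linearly independent on $\ker Q_H$.
\end{define}

The goal of this section is the following.

\begin{prop}\label{prop:untwist}
Suppose that $H$ is not exceptional. Let $\cX$ be a product of modules of the forms $\cN_v$ and $\cL(H',\s)$. Then there is an admissible morphism
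\[
\cL(H,\s)\otimes^{\tw}\cX\to\cL(H,\s)\otimes\cX
\]
whose leading term is the identity.
\end{prop}

\subsection{Dividing the homology action by $U$}

Write $\cL(H,\s)=(C,B,\sv,\sh)$. The map $A_1=T\d_T(\d)$ is the sum of the arrows of $B$ with $\delta=1$. Each of these removes $u$ from $E$, so $A_1^2=0$. We view an integer-valued function $\eta$ on the generators as a diagonal operator. Then $[\d,\eta]$ weights an arrow $x\to x'$ by $\eta(x')-\eta(x)$.

In this subsection, assume that $H$ is not exceptional and that $u^\vee\ne0$ on $\ker Q_H$. For each lattice point $p=(K,\xi)$ of $\cL(H,\s)$, there is a unique $y(p)\in\Q$ such that
\[
K=2y(p)\,u^\vee\quad\text{on }\ker Q_H.
\]
We have $y(t_vp)=y(p)$ and $y(p^-)=y(p)-1$. Thus $C$ and $B$ split into complexes $C_y$ and $B_y$, with $\sv C_y\subseteq B_y$ and $\sh C_y\subseteq B_{y-1}$.

\begin{lem}\label{lem:divide}
There are chain endomorphisms $\Theta$ of $B_y$ and $\Theta_\sigma$ of $C_y$ for $y\ne0$, and $\Theta_\tau$ of $C_y$ for $y\ne1$, which lower the cube degree by one and satisfy
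\begin{align*}
U\Theta&\simeq A_1,& \sv\Theta_\sigma&=T\Theta\sv,& \sv\Theta_\tau&\simeq T^{-1}A_1\sv,\\
U\Theta^2&\simeq0,& \sh\Theta_\sigma&\simeq TA_1\sh,& \sh\Theta_\tau&=T^{-1}\Theta\sh.
\end{align*}
\end{lem}
\begin{proof}
The form $K-2yu^\vee$ vanishes on $\ker Q_H$, so it has a well-defined rational square. Define the \emph{level} of a generator of $B_y$ by
\[
\ell[p,E]=\frac{(K-2yu^\vee)^2}{8}+\frac12\sum_{v\in H}|\xi_v|+w(p,E).
\]
Replacing $p$ by $t_vp$ increases the sum of the first two terms by $s_v(p)-y\delta_{uv}$. Hence an arrow $x\to x'$ with coefficient $U^nT^{-\delta}$ satisfies
\[
\ell(x')=\ell(x)+n-y\delta.
\]
For $y\ne0$, put $\eta=\lfloor\ell/y\rfloor$, and assign to this arrow the integer
\[
\kappa=\delta+\eta(x')-\eta(x)=\Big\lfloor\frac{\ell(x)+n}{y}\Big\rfloor-\Big\lfloor\frac{\ell(x)}y\Big\rfloor.
\]
The key point is that $\kappa=0$ whenever $n=0$.

Let $D$ and $D_2$ be the sums of the arrows of $B_y$ weighted by $\kappa$ and by $\binom \kappa2$. Both are divisible by $U$, and $D=A_1+[\d,\eta]$. Weighting the arrows by $q^\kappa$, for a formal variable $q$, amounts to substituting $T\mapsto q^{-1}T$ and conjugating by $q^\eta$. The result therefore squares to zero. Expanding to second order in $q-1$ gives
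\[
[\d,D]=0,\qquad D^2=[\d,D_2].
\]
So $\Theta=D/U$ is a chain map, with $U\Theta\simeq A_1$ and $U\Theta^2=[\d,D_2/U]$.

Let $D_\sigma$ weight each arrow of $C_y$ by the value of $\kappa$ on its image under $\sv$. Let $D_\tau$ use its image under $\sh$ instead. By \eqref{eq:Carrow}, $D_\sigma$ is divisible by $\sU$ and $D_\tau$ is divisible by $\sV$. By construction,
\[
\sv D_\sigma=D\sv,\qquad \sh D_\tau=D\sh.
\]
As $\sv$ and $\sh$ are injective, $D_\sigma$ and $D_\tau$ are chain maps. Corresponding arrows at $p$ and $p^-$ have the same $\delta$, so
\[
\sh D_\sigma=(A_1+[\d,\eta'])\sh,\qquad \sv D_\tau=(A_1+[\d,\eta''])\sv,
\]
where $\eta'[p^-,E]=\eta[p,E]$ and $\eta''[p,E]=\eta[p^-,E]$. Put $\Theta_\sigma=D_\sigma/\sU$ and $\Theta_\tau=D_\tau/\sV$. The four remaining relations follow from the values of $\sigma$ and $\tau$ on $\sU$ and $\sV$. In the two homotopies, we divide only by the units $\tau(\sU)$ and $\sigma(\sV)$.
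\end{proof}

\subsection{Cancelling the correction term}

\begin{proof}[Proof of Proposition~\ref{prop:untwist}]
Suppose first that $u^\vee=0$ on $\ker Q_H$. Here we follow \cite[Lemma~4.1]{Zem}. The stabilizers of the action generated by the $t_v$ lie in $\ker Q_H$. So there is a function $\eta$ on lattice points with $\eta(t_vp)=\eta(p)+\delta_{uv}$. Then $A_1=[\d,\eta]$, and we may take $f_0=1$ and $f_1=1$.

Otherwise Lemma~\ref{lem:divide} applies. From now on, let $C_y$, $B_y$, $\sv$ and $\sh$ refer to $\cL(H,\s)\otimes\cX$, and let the maps of that lemma act on the first factor. Write
\[
\Phi_{\sU}=\d_{\sU}(\d),\quad\Phi_{\sV}=\d_{\sV}(\d)\quad\text{on }C_y,\qquad
\Phi=\d_U(\d),\quad A=T\d_T(\d)\quad\text{on }B_y.
\]
In characteristic two, the derivations $(\d_{\sU},\d_{\sV})$ correspond to
\begin{align*}
\big(T\d_U,\ T^{-1}(U\d_U+T\d_T)\big)&\quad\text{under }\sigma,\\
\big(T(U\d_U+T\d_T),\ T^{-1}\d_U\big)&\quad\text{under }\tau.
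\end{align*}
Lemma~\ref{lem:derivative} therefore gives
\begin{align*}
\sv\Phi_{\sU}&\simeq T\Phi\sv,& \sv\Phi_{\sV}&\simeq T^{-1}(U\Phi+A)\sv,\\
\sh\Phi_{\sU}&\simeq T(U\Phi+A)\sh,& \sh\Phi_{\sV}&\simeq T^{-1}\Phi\sh.
\end{align*}
Define chain maps
\begin{align*}
N&=\Theta_\sigma\Phi_{\sV}\ \text{ on }C_y,\ y\ne0,& P&=A_1\Phi\ \text{ on every }B_y,\\
N'&=\Theta_\tau\Phi_{\sU}\ \text{ on }C_y,\ y\ne1,& P'&=\Theta(U\Phi+A)\ \text{ on }B_y,\ y\ne0.
\end{align*}
Combining the above with Lemma~\ref{lem:divide}, we obtain
\begin{equation}\label{eq:NP}
\sv N\simeq P'\sv,\qquad \sh N\simeq P\sh,\qquad \sv N'\simeq P\sv,\qquad \sh N'\simeq P'\sh.
\end{equation}

By Lemma~\ref{lem:derivative}, $\Phi$ and $A$ commute up to homotopy with every linear chain endomorphism of $B_y$. Also $A^2=0$, because $A$ is a sum of commuting square-zero maps, one for each tensor factor. Since $A_1^2=0$, $A_1\simeq U\Theta$ and $U\Theta^2\simeq0$, it follows that
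\begin{equation}\label{eq:PP}
P^2\simeq PP'\simeq P'P\simeq (P')^2\simeq0.
\end{equation}

Let $c(y)\in\{0,1\}$ be the parity of $\lfloor y/2\rfloor$. Then
\[
c(0)=0,\qquad c(y)+c(y-2)=1.
\]
Define
\begin{align*}
f_0&=(1+c(y)N)(1+c(y-1)N')&&\text{on }C_y,\\
f_1&=1+c(y)P'+c(y-1)P&&\text{on }B_y.
\end{align*}
Because $c(0)=0$, every undefined operator has coefficient zero. Equations \eqref{eq:NP} and \eqref{eq:PP} give $\sv f_0\simeq f_1\sv$. As maps $C_y\to B_{y-1}$, they also give
\begin{align*}
\sh f_0&\simeq\big(1+c(y)P+c(y-1)P'\big)\sh,\\
f_1(1+P)\sh&\simeq\big(1+(c(y-2)+1)P+c(y-1)P'\big)\sh.
\end{align*}
The right-hand sides agree, and $P\simeq\Phi A_1$. So $(f_0,f_1)$ extends to a morphism from the twisted product to the untwisted one.

The maps $N,N',P,P'$ lower the cube degree by two, so the leading term is the identity. Every map and homotopy used is built from $\sv$, $\sh$, diagonal operators and reweighted arrows. Hence each is filtered, has finitely many entries landing on any generator, and has the required Alexander degree. The morphism is therefore admissible.
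\end{proof}

\section{Completing the proofs}

\subsection{The graded isomorphism}

We begin with an algebraic lemma. Gradings may be cyclic, and $\Z$-gradings are understood in the completed sense.

\begin{lem}\label{lem:rigid}
For each index $\s$, suppose that a spectral sequence of graded $\F[[U]]$-modules starts at $N_\s$ and converges in finitely many steps to $\operatorname{Gr}M_\s$, for a finite filtration of $M_\s$ by graded submodules. Suppose that $\prod_\s M_\s$ and $\prod_\s N_\s$ are finitely generated and isomorphic as ungraded modules. Then $M_\s\cong N_\s$ as graded modules for each $\s$.
\end{lem}
\begin{proof}
The rank of $M_\s$ is at most that of $N_\s$, and the totals agree. So the ranks agree for each $\s$, and every differential has torsion image. A nonzero differential with torsion image strictly decreases the length of the torsion submodule. Moreover, $\operatorname{Gr}\Tors M_\s\subseteq\Tors\operatorname{Gr}M_\s$. Since the total lengths of torsion agree, all differentials vanish, and
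\[
\operatorname{Gr}M_\s=N_\s,\qquad \operatorname{Gr}\Tors M_\s=\Tors N_\s.
\]
It follows that $\operatorname{Gr}(M_\s/\Tors)=N_\s/\Tors$ is free. The filtration of $M_\s/\Tors$ therefore splits, and the free parts are isomorphic as graded modules.

Next, $U^k\operatorname{Gr}\Tors M_\s\subseteq\operatorname{Gr}(U^k\Tors M_\s)$. So in each degree $i$,
\[
\dim(U^k\Tors N_\s)_i\le\dim(U^k\Tors M_\s)_i.
\]
The sums over $\s$ and $i$ agree, so equality always holds. These dimensions determine a graded module $W$ of finite length. Indeed, the number of its cyclic summands generated in degree $i$ and of length greater than $k$ is
\[
\dim(U^kW)_{i-2k}-\dim(U^{k+1}W)_{i-2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=\F$. Repeat the induction of Proposition~\ref{prop:model}, using Proposition~\ref{prop:PID} to replace each twisted product by a product. This is allowed because, at each stage, both factors are homotopy equivalent to modules of link components. By Lemma~\ref{lem:recursion}, we obtain an ungraded isomorphism
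\[
\HF(Y(G))\cong\prod_\s\LH(G,\s).
\]
The left side is finitely generated.

Now filter $\cC(G,\s)$ by cube degree. By Proposition~\ref{prop:model}, the $E_1$ page is the complex $\LC(G,\s)$. (For spheres this is \cite[Proposition~4.4]{OSS}.) For fixed $(K,E)$, the grading $\gr_{\mathbf w}$ of $[p,E]$ is $2w(p,E)+\sum_v|\xi_v|$, up to a constant. Hence the grading inherited from $\cC(G,\s)$ differs from $\gr$ by a function of $(K,E)$. The differential has degree $-1$ for both gradings, and its nonzero components connect all the pairs $(K,E)$ belonging to $\s$. The only exception is $S^1\times S^2$, given by a single vertex with $K=0$, where the theorem is immediate. So this function is constant.

We thus have a graded spectral sequence from $\LH(G,\s)$ to $\HF(Y(G),\s)$ for each $\s$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nondeg}]
The group $\Z^V$ acts freely on the lattice points through the $t_v$. Each orbit belonging to $\s$ contains exactly one point $p=(K,\xi)$ with the given $K$. Put $k_v=|\xi_v|$. Since $\star$ negates degrees, the increments $s_v$ along a path from $p$ to $t^xp$ sum to $-\chi_k(x)$. So this orbit contributes $\LH(\chi_k)$, shifted by $\omega(K)+\sum_vk_v$. There are $n_k$ choices of $\xi$ for each $k$.
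\end{proof}

\subsection{The homology action}

\begin{thm}\label{thm:criterion}
Suppose that $G$ has a root for which every vertex has at most one child that is exceptional for $\s$. Then there is an $\F[[U]]$-linear isomorphism $\LH(G,\s)\cong\HF(Y(G),\s)$ taking each $\mathfrak A_v$ to the action of $\mu_v$. It is relatively graded if $\s$ is torsion.
\end{thm}
\begin{proof}
At each vertex, order the children so that an exceptional one, if present, is $H_1$. In \eqref{eq:twisted}, $H_1$ is never the first factor of a twisted product. Also, the factor $\cL^{\tw}(H,\s)$ involves only the factors $\cL^{\tw}(H_i,\s)$. By induction from the leaves, Proposition~\ref{prop:untwist} and Lemma~\ref{lem:recursion} give admissible morphisms $\cL^{\tw}(H,\s)\to\cL(H,\s)$. The same argument at the root, composed with Proposition~\ref{prop:model}, gives an admissible $R[[U]]$-linear chain map
\[
\Gamma\colon\cC(G,\s;R)\to\LC(G,\s;R).
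\]

As in the proof of Theorem~\ref{thm:main}, we may normalize the gradings so that the leading term of $\Gamma$ has degree zero. If $\s$ is torsion, replace $\Gamma$ by its degree zero component, where the $\epsilon_v$ have degree zero. This is again a filtered chain map, with the same leading term.

Write $\Gamma=\Gamma_0+\sum_v\epsilon_v\Gamma_v$. Then $\Gamma_0$ is a quasi-isomorphism, since its leading term is one. The coefficient of $\epsilon_v$ in the chain map equation reads
\[
\Gamma_0F^{-K_v}+\mathfrak A_v\Gamma_0=\d\Gamma_v+\Gamma_v\d.
\]
Theorem~\ref{thm:MO} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
We verify the hypothesis of Theorem~\ref{thm:criterion}, taking kernels over $\Q$. For a branch $H$ with root $u$, let
\[
W(H)=\ker Q_H\cap\ker u^\vee.
\]
This is the space of vectors in $\ker Q$ supported on $H$.

In case (1), $K$ vanishes on $\ker Q$, and hence on $W(H)$. So no branch is exceptional.

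In case (3), place the root at an end of the path. At each vertex, all but at most one of the children are linear chains. A linear chain has nullity at most one, so it is not exceptional.

For case (2), note that an exceptional branch has $W(H)\ne0$. Suppose that $H_1,\dots,H_j$ are exceptional branches at one vertex, with roots $u_i$. A sum $\sum z_i$ with $z_i\in\ker Q_{H_i}$ lies in $\ker Q$ whenever $\sum u_i^\vee(z_i)=0$. These sums form a space of dimension
\begin{equation}\label{eq:count}
j-1+\sum_i\dim W(H_i)\ge2j-1.
\end{equation}
Hence $j\le2$. If no vertex has two exceptional branches, any root will do. Otherwise, let $v$ have exceptional branches $H_1,H_2$, and take $u_1$ as the root. Suppose that some vertex $v'$ has two exceptional children. Then $v'\ne v$, since $H_1$ is not a child of $v$.

If $v'=u_1$, then one of these children, say $H'$, lies in $H_1$. Let $u'$ be its root, and choose $z'\in\ker Q_{H'}$ with $z'_{u'}\ne0$. Every $z\in\ker Q_{H_1}$ satisfies $0=z\cdot z'=-z_{u_1}z'_{u'}$. Thus $u_1^\vee=0$ on $\ker Q_{H_1}$, although $H_1$ is exceptional.

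Otherwise both children lie in a single branch $H$ at $v$, and $\dim W(H)\ge3$ by \eqref{eq:count}. If $H$ is $H_1$ or $H_2$, then \eqref{eq:count} at $v$ gives $\dim\ker Q\ge5$. If $H$ is another branch, then $\dim\ker Q\ge6$. Both contradict (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem{Han} J. Hanselman, \emph{Bordered Heegaard Floer homology and graph manifolds}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{JM} S. Jabuka and T. Mark, \emph{On the Heegaard Floer homology of a surface times a circle}, Adv. Math. \textbf{218} (2008).

\bibitem{Khan} I. Khan, \emph{The Heegaard Floer $d$-invariant for more rational homology spheres}, arXiv:2605.05332.

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

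\bibitem{NemAR} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005).

\bibitem{NemLattice} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. RIMS \textbf{44} (2008).

\bibitem{NC} S. Niemi-Colvin, \emph{An iterable surgery formula on involutive knot lattice homotopy}, arXiv:2407.15274.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{A spectral sequence on lattice homology}, Quantum Topol. \textbf{5} (2014).

\bibitem{OSSKnots} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Knots in lattice homology}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem{OSAbsolute} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OSPlumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).

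\bibitem{OSKnots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OSProperties} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem{OSRational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{Sarkar} S. Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{ZemBordered} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem{Zem} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\bibitem{ZemGeneral} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

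\end{thebibliography}

\end{document}
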